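\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\col}{\operatorname{col}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Centers of Kumjian--Pask algebras and their completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alahmadi and Alsulami identified the central idempotents of the Leavitt path algebra of a finite graph with the finitary annihilator hereditary sets of vertices. We extend this theorem to all finitely aligned graphs of arbitrary rank $k$. We determine the whole center of the Kumjian--Pask algebra of such a graph over any commutative ring, and the center of its $C^*$-algebra. For a finite $k$-graph each homogeneous component of the center is computable. In contrast with rank one, the center itself is not: already for $2$-graphs with one vertex, no algorithm decides whether it consists of scalars.
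\end{abstract}

\maketitle

\section{Definitions and the Main Results}

Let $\N=\{0,1,2,\dots\}$, let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $\Z^k$, and put $\varepsilon_I=\sum_{i\in I}\varepsilon_i$ and $\one=(1,\dots,1)$. For $n\in\Z^k$ we write $n^+=n\vee0$, $n^-=(-n)\vee 0$, $|n|=n^++n^-$ and $\supp n=\{i\mid n_i\ne0\}$.

A \emph{$k$-graph} \cite{KP} is a countable category $\Gamma$ with a functor $d:\Gamma\to\N^k$ such that, whenever $d(p)=a+b$, there is exactly one factorization $p=p'p''$ with $d(p')=a$, $d(p'')=b$. Morphisms are called paths. The paths of degree $0$ form the set $V$ of vertices, and those of degree $\varepsilon_i$ are the edges of color $i$. We compose as in Leavitt path algebras: $pq$ is defined if $r(p)=s(q)$. (Most papers on $k$-graphs interchange $r$ and $s$.)

For $a\le b\le d(p)$, let $p(a,b)$ be the segment of $p$ between the degrees $a$ and $b$. Put $\col(p)=\supp d(p)$. A path $c$ is \emph{closed} if $s(c)=r(c)$. In particular, vertices are closed paths.

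Two paths $p,q$ are \emph{compatible} if they are initial segments of a common path. Let $\MCE(p,q)$ be the set of such common extensions of degree $d(p)\vee d(q)$. The $k$-graph is \emph{finitely aligned} if all these sets are finite. This holds for every $1$-graph and for every \emph{row-finite} $k$-graph, that is, one in which each vertex emits finitely many edges. We call $\Gamma$ \emph{finite} if it has finitely many vertices and edges.

A path \emph{avoids} a set $F$ of paths if it is compatible with no element of $F$. A set $F$ of paths with source $v$ is \emph{exhaustive at $v$} if no path with source $v$ avoids it.

\medskip

From now on $\Gamma$ is a finitely aligned $k$-graph and $R\neq0$ is a commutative ring with $1$. The \emph{Kumjian--Pask algebra} $L(\Gamma)=L_R(\Gamma)$ \cite{ACHR,CP} is the $R$-algebra with generators $p,p^*$ ($p\in\Gamma$), where $v^*=v$ for $v\in V$, and the following relations:
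\begin{enumerate}
\item the vertices are orthogonal idempotents;
\item $p\cdot q=pq$ and $q^*\cdot p^*=(pq)^*$ if $r(p)=s(q)$;
\item $p^*q=\sum p'q'^*$, summed over the pairs with $pp'=qq'\in\MCE(p,q)$;
\item $\prod_{f\in F}(v-ff^*)=0$ if $F$ is finite and exhaustive at $v$.
\end{enumerate}
It is $\Z^k$-graded, and for $k=1$ it is the Leavitt path algebra. The same relations define the $C^*$-algebra $C^*(\Gamma)$, which is a completion of $L_{\mathbb C}(\Gamma)$.

\medskip

In rank one the center is known. Corrales Garc\'ia et al.\ \cite{CMMSS} and Alahmadi and Alsulami \cite{AA} treated row-finite graphs. Clark, Mart\'in Barquero, Mart\'in Gonz\'alez and Siles Molina \cite{CMMS} treated arbitrary graphs and coefficient rings. The center of the $C^*$-algebra of a finite graph was found in \cite{AA2}.

In higher rank, Brown and an Huef \cite{BH} computed the center of a basically simple Kumjian--Pask algebra and characterized the commutative ones. Davidson and Yang \cite{DY} computed the center of $C^*(\Gamma)$ for finite periodic $2$-graphs with one vertex. Central unitaries coming from periodicity also appear in \cite{CKSS,HLRS}, and direct sum decompositions of $C^*(\Gamma)$ are studied in \cite{La}. We know of no earlier description of the center for general $k$-graphs, even finite ones.

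\medskip

A vertex $w$ is a \emph{descendant} of $v$ if there is a path from $v$ to $w$. A set $W\subseteq V$ is \emph{hereditary} if it contains all descendants of its vertices. For such $W$, let $T(W)$ be the set of vertices having a descendant in $W$, and let $W^\perp=V\setminus T(W)$. Then $W^\perp$ is hereditary, $W\subseteq W^{\perp\perp}$ and $W^{\perp\perp\perp}=W^\perp$. Following \cite{AA}, we call $W$ an \emph{annihilator} hereditary set if $W=W^{\perp\perp}$.

The notion of a finitary set in \cite{AA} is not the right one for $k\ge2$ (see Example \ref{ex2}). We replace it as follows.

\begin{definition}
Let $W$ be hereditary and let $c$ be a closed path. We write $c\Rightarrow W$ if, for every finite set $F$ of edges with colors outside $\col(c)$, some path from $s(c)$ to $W$ avoids $F$. An annihilator hereditary set $W$ is \emph{finitary} if $T(W)$ is finite and no closed path $c$ satisfies both $c\Rightarrow W$ and $c\Rightarrow W^\perp$.
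\end{definition}

Let $\mathcal B(\Gamma)$ be the set of finitary annihilator hereditary subsets of $V$. Our Boolean algebras are not required to have a greatest element.

\begin{theorem}\label{t1}
Let $\Gamma$ be a finitely aligned $k$-graph, and suppose that $R$ has no idempotents other than $0$ and $1$. For each $W\in\mathcal B(\Gamma)$ there is a unique central idempotent $e(W)\in L(\Gamma)$ with $e(W)w=w$ for $w\in W$ and $e(W)v=0$ for $v\in W^\perp$. The set $\mathcal B(\Gamma)$, ordered by inclusion, is a Boolean algebra, and $W\mapsto e(W)$ is an isomorphism onto the Boolean algebra of central idempotents of $L(\Gamma)$.
\end{theorem}

The minimal nonempty members of $\mathcal B(\Gamma)$ are called \emph{blocks}. Two minimal nonempty hereditary sets $M,M'$ are \emph{linked} if $c\Rightarrow M$ and $c\Rightarrow M'$ for some closed path $c$. For a class $\mathcal C$ of the equivalence relation generated by linking, put $B(\mathcal C)=(\bigcup_{M\in\mathcal C}M)^{\perp\perp}$.

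\begin{definition}
An element $n\in\Z^k$ is a \emph{period} of a nonempty $W\in\mathcal B(\Gamma)$ if every closed path $c$ with $c\Rightarrow W$ satisfies two conditions.
\begin{itemize}
\item[(P1)] $\supp n\subseteq\col(c)$.
\item[(P2)] There is a finite set $F$ of edges with colors outside $\col(c)$ such that every path $p$ from $s(c)$ to $W$ avoiding $F$ satisfies
\begin{equation}\label{per}
p(n^+,n^++m)=p(n^-,n^-+m)\quad\text{for all $m\in\N^k$ with } |n|+m\le d(p).
\end{equation}
\end{itemize}
The set of periods of $W$ is denoted by $P(W)$.
\end{definition}

\begin{theorem}\label{t2}
Let $\Gamma$ be a finitely aligned $k$-graph and $R$ any nonzero commutative ring with $1$.
\begin{itemize}
\item[(a)] The blocks are exactly those sets $B(\mathcal C)$ that are finitary. If $V$ is finite, then every $B(\mathcal C)$ is finitary.
\item[(b)] For each block $B$ the set $P(B)$ is a subgroup of $\Z^k$. The center $Z(L(\Gamma))$ has an $R$-basis of elements $z(B,n)$ of degree $n$, where $B$ is a block and $n\in P(B)$, with $z(B,n)z(B',n')=\delta_{B,B'}z(B,n+n')$. Thus
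\[
Z(L(\Gamma))\cong\bigoplus_B R[P(B)]
\]
is a direct sum of Laurent polynomial rings, each in at most $k$ variables.
\end{itemize}
\end{theorem}

The elements $z(B,n)$ are defined in Section 3. For row-finite $\Gamma$, Proposition \ref{formula} writes them out in terms of the generators.

\begin{theorem}\label{t3}
For every finitely aligned $k$-graph, $Z(C^*(\Gamma))$ is the closure of $Z(L_{\mathbb C}(\Gamma))$. It is isomorphic to the $c_0$-direct sum, over all blocks $B$, of the algebras $C(\mathbb T^{\operatorname{rank}P(B)})$.
\end{theorem}

In rank one the groups $P(B)$ can be read off from the cycles without exits. It is natural to ask for a finite test of this kind in higher rank. For $2$-graphs with one vertex, Davidson and Yang \cite[Section 3]{DY} asked for a combinatorial condition on the commutation relations that is equivalent to periodicity, and they gave a test for each individual period. The next theorem shows that no such condition can be checked by an algorithm.

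\begin{theorem}\label{t4}
\begin{itemize}
\item[(a)] There is an algorithm which, given a finite $k$-graph $\Gamma$ and $n\in\Z^k$, computes $\mathcal B(\Gamma)$, the idempotents $e(W)$, and a basis of the component of degree $n$ of $Z(L(\Gamma))$.
\item[(b)] No algorithm decides, given a finite $2$-graph $\Gamma$ with one vertex, whether $Z(L(\Gamma))=R\cdot1$. The same is true of aperiodicity of $\Gamma$, simplicity of $C^*(\Gamma)$, and simplicity of $L(\Gamma)$ over a field.
\end{itemize}
\end{theorem}

\begin{example}
Let $k=1$. For a closed path $c$ of positive length, $c\Rightarrow W$ means that $s(c)\in T(W)$. For a vertex $v$, the relation $v\Rightarrow W$ means that $v$ is a sink in $W$ or emits infinitely many edges into $T(W)$. So in a row-finite graph an annihilator hereditary set $W$ is finitary if and only if $T(W)$ is finite and no cycle outside $W$ leads to $W$. Equivalently, $W$ has finitely many arrival paths, which is the definition in \cite{AA}. Thus Theorem \ref{t1} contains \cite[Theorem 1]{AA}.

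If a block $B$ has a period $n>0$ and $c\Rightarrow B$, then \eqref{per}, applied to $c^tp$ with $t$ large, forces every path $p$ from $s(c)$ to $B$ to run along $c$. Hence $c$ winds around a cycle without exits, as in \cite{AA,CMMS}.
\end{example}

\begin{example}\label{ex2}
Let $k=2$ and $V=\{v,w_1,w_2\}$. The edges of color $1$ are a loop $a$ at $v$, an edge $g$ from $v$ to $w_1$, loops $a_1,g_1$ at $w_1$, and a loop $a_2$ at $w_2$. The edges of color $2$ are $b_i$ from $v$ to $w_i$ and a loop $h_i$ at $w_i$, for $i=1,2$. The relations are
\[
ab_i=b_ia_i,\qquad gh_1=b_1g_1,\qquad a_ih_i=h_ia_i,\qquad g_1h_1=h_1g_1 .
\]
The cycle $a$ leads to both $w_1$ and $w_2$, and the infinitely many paths $a^tg$ arrive at $w_1$ for the first time at their end. Nevertheless $\{w_1\}$ and $\{w_2\}$ are not linked, because no path from $v$ avoids $\{b_1,b_2\}$. They are the two blocks, with $e(\{w_i\})=w_i+b_ib_i^*$ and period groups $\Z\varepsilon_2$ and $\Z^2$.
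\end{example}

\begin{example}
Let $k=2$ and $V=\{v,w\}$. Take loops $a$ at $v$ and $a'$ at $w$ of color $1$, and edges $b_j$ ($j\in\N$) of color $2$ from $v$ to $w$. Let $ab_j=b_{\pi(j)}a'$, where $\pi$ is a permutation of $\N$. The only block is $V$, and
\[
P(V)=\{t\varepsilon_1\mid \pi^t\text{ moves only finitely many points}\}.
\]
This shows the role of the finite set $F$ in (P2).
\end{example}

\section{Boundary paths and hereditary subsets}

As in \cite{CMMS}, we pass to a groupoid and use Steinberg's description of the center of a groupoid algebra. The work lies in expressing the resulting compactness conditions in terms of the graph. We first recall the facts we need from \cite{FMY,Y} and \cite[Sections 2 and 5]{CP}.

A possibly infinite path $x$ of degree $d(x)\in(\N\cup\{\infty\})^k$ is a consistent family of segments $x(a,b)$, where $a,b\in\N^k$ and $a\le b\le d(x)$. For $a\le d(x)$ the shift $\sigma^ax$ is obtained by deleting $x(0,a)$. We call $x$ a \emph{boundary path} if each shift $\sigma^ax$ has an initial segment in every finite set that is exhaustive at its source. Let $X$ be the set of boundary paths, and let $[p]$ be the set of those that begin with $p$.

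\begin{itemize}
\item[(F1)] Each cylinder $[p]$ is nonempty. The sets $[p]\setminus\bigcup_{f\in F}[pf]$, with $F$ finite, are compact and form a base of a Hausdorff topology on $X$. The map $x\mapsto px$ is a homeomorphism of $[r(p)]$ onto $[p]$.
\item[(F2)] The union $G$ of the sets
\[
[p,q]=\{(px,\,d(p)-d(q),\,qx)\mid x\in[r(p)]\},\qquad r(p)=r(q),
\]
is a Hausdorff ample groupoid with unit space $X$ and product $(x,n,y)(y,n',y')=(x,n+n',y')$. Each $[p,q]$ is a compact open bisection. In particular, its two projections to $X$ are homeomorphisms onto open sets.
\item[(F3)] Sending $pq^*$ to the characteristic function of $[p,q]$ identifies $L(\Gamma)$ with the convolution algebra of locally constant, compactly supported functions $G\to R$ \cite[Proposition 5.4]{CP}.
\item[(F4)] Such a function $z$ is central if and only if it vanishes outside the triples $(x,n,x)$ and $z(px,n,px)=z(x,n,x)$ whenever this is defined \cite[Proposition 4.13]{St}.
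\end{itemize}

A subset of $X$ is \emph{invariant} if it is closed under the shifts and the maps $x\mapsto px$. By (F1), the closure of an invariant set is invariant.

\begin{lemma}\label{l1}
Two cylinders $[p]$ and $[q]$ meet if and only if $p$ and $q$ are compatible. Every nonempty open subset of $X$ contains a cylinder.
\end{lemma}

\begin{proof}
The first claim holds because $[p]\cap[q]$ is the union of the nonempty sets $[p']$, $p'\in\MCE(p,q)$. For the second, let $py\in[p]\setminus\bigcup_{f\in F}[pf]$. The boundary path $y$ has no initial segment in $F$, so $F$ is not exhaustive at $r(p)$. If $q$ has source $r(p)$ and avoids $F$, then $[pq]\subseteq[p]\setminus\bigcup_{f\in F}[pf]$.
\end{proof}

For a hereditary set $W$ put $O(W)=\bigcup_{r(p)\in W}[p]$, and let $X(W)$ be the closure of $O(W)$. Both sets are invariant. For an invariant set $U\subseteq X$ put $H(U)=\{v\in V\mid[v]\subseteq U\}$. This set is hereditary.

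\begin{lemma}\label{l2}
Let $W$ be hereditary.
\begin{itemize}
\item[(a)] An open set that meets $X(W)$ contains a cylinder $[p]$ with $r(p)\in W$. A cylinder $[q]$ meets $X(W)$ if and only if $r(q)\in T(W)$.
\item[(b)] $H(X(W))=W^{\perp\perp}$ and $X(W^{\perp\perp})=X(W)$.
\item[(c)] $X=X(W)\cup X(W^\perp)$ and $X(W)\cap O(W^\perp)=\emptyset$.
\item[(d)] If $U$ is open and invariant, then $O(H(U))$ is a dense subset of $U$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such an open set meets some $[p']$ with $r(p')\in W$, and the intersection contains a cylinder $[p'']$. Take for $p$ a common extension of $p'$ and $p''$. If the open set is $[q]$, a common extension of $p$ and $q$ shows that $r(q)\in T(W)$. Conversely, if $r(q)\in T(W)$, then $q$ has an extension ending in $W$, so $[q]$ meets $O(W)$.

(b) By Lemma \ref{l1} and (a), $[v]\not\subseteq X(W)$ if and only if some path from $v$ ends in $W^\perp$, that is, $v\notin W^{\perp\perp}$. Hence $O(W)\subseteq O(W^{\perp\perp})\subseteq X(W)$.

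(c) Every path extends to a path ending in $W$ or in $W^\perp$, so $O(W)\cup O(W^\perp)$ is dense. The second claim follows from (a).

(d) By invariance, $[p]\subseteq U$ if and only if $r(p)\in H(U)$. Now apply Lemma \ref{l1}.
\end{proof}

By (a), all vertices of a path $x\in X(W)$ lie in $T(W)$.

Let $c$ be a closed path. We say that $x\in X$ has \emph{type $c$} if $s(x)=s(c)$ and $d(x)_i=0$ for all $i\notin\col(c)$. Let $c^\infty$ be the possibly infinite path whose initial segments are those of the powers of $c$.

\begin{lemma}\label{l3}
For a hereditary set $W$ and a closed path $c$ the following are equivalent:
\begin{itemize}
\item[(i)] $c\Rightarrow W$;
\item[(ii)] $c^\infty\in X(W)$;
\item[(iii)] $X(W)$ contains a path of type $c$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $F$ ranges over the finite sets of edges with colors outside $\col(c)$.

(i)$\Rightarrow$(ii). For $t\ge1$ consider the compact set
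\[
K(t,F)=(X(W)\cap[c^t])\setminus\bigcup_{f\in F}[f].
\]
Let $F'$ consist of all $f'$ such that $c^tf'\in\MCE(c^t,f)$ for some $f\in F$. Each $f'$ is an edge of the same color as $f$, and $F'$ is finite by finite alignment. Choose a path $p$ from $s(c)$ to $W$ that avoids $F'$, and choose $y\in[p]$. Then $c^ty\in O(W)$. If $c^ty$ began with some $f\in F$, then $y$ would begin with some $f'\in F'$, which is impossible. So $c^ty\in K(t,F)$.

The nonempty compact sets $K(t,F)$ are directed downwards, so they have a common point $x$. This path begins with every power of $c$, and with no edge of a color outside $\col(c)$. Hence $x=c^\infty$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). The open set $[s(c)]\setminus\bigcup_{f\in F}[f]$ contains all paths of type $c$, so it meets $X(W)$. By Lemma \ref{l2}(a) it contains a cylinder $[p]$ with $r(p)\in W$. Then $s(p)=s(c)$ and $p$ avoids $F$.
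\end{proof}

For $N\ge1$ and $x\in X$ let $x|_N=x(0,d(x)\wedge N\one)$.

\begin{lemma}\label{l4}
Let $p=x|_N$, where $x\in X(W)$ and $|T(W)|\le N$. There are $a\le d(p)$ and a closed path $c$ with $\col(c)=\{i\mid d(p)_i=N\}$ such that $\sigma^ay$ has type $c$ for every $y\in X$ with $y|_N=p$. Moreover, $c\Rightarrow W$.
\end{lemma}

\begin{proof}
Put $I=\{i\mid d(p)_i=N\}$ and $a_j=d(p)-(N-j)\varepsilon_I$ for $0\le j\le N$. The $N+1$ vertices $p(a_j,a_j)$ lie in $T(W)$, so two of them coincide, say those with indices $j<j'$. Take $a=a_j$ and $c=p(a_j,a_{j'})$. If $y|_N=p$ and $i\notin I$, then $d(y)_i=d(p)_i=a_i$. So $\sigma^ay$ has type $c$. Lemma \ref{l3}, applied to $\sigma^ax$, gives $c\Rightarrow W$.
\end{proof}

\begin{lemma}\label{l5}
Let $W,W'$ be hereditary, $N\geq1$ and $|T(W)|\le N$. The following are equivalent:
\begin{itemize}
\item[(i)] $X(W)\cap X(W')\ne\emptyset$;
\item[(ii)] $x|_N=y|_N$ for some $x\in X(W)$ and $y\in X(W')$;
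\item[(iii)] $c\Rightarrow W$ and $c\Rightarrow W'$ for some closed path $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Given (ii), Lemma \ref{l4} provides $c\Rightarrow W$ and a path $\sigma^ay\in X(W')$ of type $c$. So $c\Rightarrow W'$ by Lemma \ref{l3}. Given (iii), the path $c^\infty$ lies in $X(W)\cap X(W')$.
\end{proof}

\begin{prop}\label{p1}
The map $W\mapsto X(W)$ is an order isomorphism from $\mathcal B(\Gamma)$ onto the Boolean algebra of compact open invariant subsets of $X$. Its inverse is $U\mapsto H(U)$.
\end{prop}

\begin{proof}
Let $W$ be an annihilator hereditary set, so that $H(X(W))=W$. The compact open sets $[v]$ partition $X$, and the closed set $X(W)$ meets exactly those with $v\in T(W)$. Hence $X(W)$ is compact if and only if $T(W)$ is finite. By Lemma \ref{l2}(c), $X(W)$ is open if and only if it is disjoint from $X(W^\perp)$. Lemma \ref{l5} now shows that $X(W)$ is compact and open if and only if $W$ is finitary.

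If $U$ is compact, open and invariant, then $U=X(H(U))$ by Lemma \ref{l2}(d), and $H(U)=H(U)^{\perp\perp}$ by Lemma \ref{l2}(b). So $H(U)\in\mathcal B(\Gamma)$. Both maps preserve inclusion.
\end{proof}

\begin{prop}\label{p2}
The assertions of Theorem \ref{t2}(a) hold. For distinct blocks $B$ the sets $X(B)$ are disjoint, and every compact open invariant subset of $X$ is a finite union of such sets.
\end{prop}

\begin{proof}
Let $W\in\mathcal B(\Gamma)$. Since $W\subseteq T(W)$ is finite, it contains finitely many minimal nonempty hereditary sets $M_1,\dots,M_l$, and each vertex of $W$ has a descendant in one of them. Hence $W=(\bigcup M_j)^{\perp\perp}$ and $X(W)=\bigcup X(M_j)$. Any other minimal nonempty hereditary set lies in $W^\perp$. As $W$ is finitary, such a set is linked to no $M_j$. Thus $\{M_1,\dots,M_l\}$ is a union of equivalence classes.

For each of these classes $\mathcal C$ we have $X(B(\mathcal C))=\bigcup_{M\in\mathcal C}X(M)$. By Lemma \ref{l5} these finitely many closed sets are pairwise disjoint. They cover the compact open set $X(W)$, so each of them is compact and open. Therefore each of these $B(\mathcal C)$ is finitary.

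Now let $B(\mathcal C)$ be finitary, and let $\emptyset\ne W'\subseteq B(\mathcal C)$ with $W'\in\mathcal B(\Gamma)$. The minimal nonempty hereditary subsets of $B(\mathcal C)$ are exactly the members of $\mathcal C$. By the first paragraph $W'$ contains all of them, so $W'=B(\mathcal C)$. Hence $B(\mathcal C)$ is a block. Every block contains a finitary $B(\mathcal C)$ and so equals it.

Distinct blocks give disjoint sets $X(B)$ by Proposition \ref{p1} and minimality. Finally, if $V$ is finite, then $V\in\mathcal B(\Gamma)$, and we may take $W=V$ above.
\end{proof}

\section{Center of the algebra $L(\Gamma)$}

For $U\subseteq X$ and $n\in\Z^k$ put $\Delta(U,n)=\{(x,n,x)\mid x\in U\}$. In Lemmas \ref{l6} and \ref{l7} we fix a nonempty $W\in\mathcal B(\Gamma)$ and write $U=X(W)$. For a closed path $c$ and a finite set $F$ of edges with colors outside $\col(c)$, put
\[
D(c,F)=(U\cap[s(c)])\setminus\bigcup_{f\in F}[f].
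\]
For fixed $c$ these compact open sets are directed downwards. Their intersection is the set of paths of type $c$ in $U$.

\begin{lemma}\label{l6}
Suppose that $d(x)_i=\infty$ for all $x\in U$ and $i\in\supp n$. Then $\sigma^{n^+}=\sigma^{n^-}$ on $D(c,F)$ if and only if \eqref{per} holds for every path $p$ from $s(c)$ to $W$ that avoids $F$.
\end{lemma}

\begin{proof}
The cylinders $[p]$ of these paths lie in $D(c,F)$, and their union is dense in it by Lemma \ref{l2}(a). If the two shifts agree on $D(c,F)$, then any $x\in[p]$ gives \eqref{per}.

Conversely, assume \eqref{per} and let $x\in[p]$. Every initial segment of $x$ that extends $p$ is again a path from $s(c)$ to $W$ avoiding $F$. So $\sigma^{n^+}x$ and $\sigma^{n^-}x$, which both have degree $d(x)$, have the same initial segments and are equal. Both shifts are continuous on $U$, so they agree on all of $D(c,F)$.
\end{proof}

\begin{lemma}\label{l7}
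The set $\Delta(U,n)$ is a compact open subset of $G$ if and only if $n\in P(W)$.
\end{lemma}

\begin{proof}
Let $n\in P(W)$ and $x\in U$. Apply Lemma \ref{l4} with $N\ge|T(W)|$ larger than every finite coordinate of $d(x)$. We obtain $a$ and $c\Rightarrow W$ such that $\sigma^ax$ has type $c$ and $\col(c)=\{i\mid d(x)_i=\infty\}$. By (P1), $d(x)_i=\infty$ for $i\in\supp n$. Since $x$ was arbitrary, Lemma \ref{l6} applies.

Choose $F$ for $c$ as in (P2). Put $q_\pm=x(0,a+n^\pm)$ and
\[
\Omega=\{y\in[x(0,a+|n|)]\mid\sigma^ay\in D(c,F)\}.
\]
This is an open neighborhood of $x$ in $U$. For $y\in\Omega$, Lemma \ref{l6} gives $\sigma^{a+n^+}y=\sigma^{a+n^-}y$, whence $(y,n,y)\in[q_+,q_-]$. Thus $\Delta(\Omega,n)$ is the open part of the bisection $[q_+,q_-]$ that lies over $\Omega$. It follows that $\Delta(U,n)$ is an open subset of $G$ that projects homeomorphically onto $U$. So it is compact.

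\medskip

Conversely, let $\Delta(U,n)$ be a compact open subset of $G$. Each $x\in U$ can be written as $py=qy$ with $d(p)-d(q)=n$. Comparing degrees gives $d(x)_i=\infty$ for $i\in\supp n$. Let $c\Rightarrow W$. Taking $x=c^\infty$ proves (P1).

Cover $\Delta(U,n)$ by finitely many bisections $[p_j,q_j]$ with $d(p_j)-d(q_j)=n$, and put $a_j=d(p_j)\wedge d(q_j)$. Projecting to $X$, we cover $U$ by open sets $U_j\subseteq U$ on which $\sigma^{a_j+n^+}=\sigma^{a_j+n^-}$. Let $t$ exceed all coordinates of all the $a_j$.

Let $y\in U$ have type $c$. Then $c^ty\in U_j$ for some $j$. Since $a_j\le d(c^ty)$, the vector $a_j$ vanishes outside $\col(c)$, and so $a_j\le t\,d(c)$. For all $y'$ near $y$ we have $c^ty'\in U_j$. Applying $\sigma^{t\,d(c)-a_j}$ to the equation that holds on $U_j$, we get $\sigma^{n^+}y'=\sigma^{n^-}y'$.

So the two shifts agree on an open set containing $\bigcap_FD(c,F)$. By compactness this open set contains some $D(c,F)$, and Lemma \ref{l6} gives (P2).
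\end{proof}

For nonempty $W\in\mathcal B(\Gamma)$ and $n\in P(W)$, let $z(W,n)\in L(\Gamma)$ be the characteristic function of $\Delta(X(W),n)$. It has degree $n$, and it is central by (F4). Put $e(W)=z(W,0)$ and $e(\emptyset)=0$.

\begin{proof}[Proof of Theorem \ref{t2}]
Part (a) is contained in Proposition \ref{p2}.

The set $\Delta(X(B),0)$ is compact and open, and products and inverses of compact open bisections are compact open bisections. So Lemma \ref{l7} shows that $P(B)$ is a group. The multiplication rule follows from the product in $G$ and the disjointness of the sets $X(B)$. The elements $z(B,n)$ have disjoint nonempty supports, so they are linearly independent.

Let $z$ be central, $n\in\Z^k$ and $0\ne\lambda\in R$. The triples of degree $n$ on which $z$ takes the value $\lambda$ form a compact open subset of $G$. By (F4) this subset is $\Delta(U,n)$ for a compact open invariant set $U$. By Proposition \ref{p2}, $U$ is a finite disjoint union of sets $X(B)$. For each of them, $\Delta(X(B),n)$ is open and closed in $\Delta(U,n)$, so $n\in P(B)$ by Lemma \ref{l7}. Only finitely many pairs $(n,\lambda)$ occur. Hence $z$ is a linear combination of the elements $z(B,n)$.
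\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $P$ be a subgroup of $\Z^k$, let $u\in R[P]$ be an idempotent, and let $u'\in R$ be its augmentation. Then $u'$ is $0$ or $1$. For every prime ideal $\mathfrak p$ of $R$ the ring $(R/\mathfrak p)[P]$ is a domain, so $u\equiv u'$ modulo $\mathfrak p$. Hence $u-u'$ is nilpotent. Since $(u-u')^3=u-u'$, we get $u=u'$.

By Theorem \ref{t2}, the central idempotents are therefore the finite sums of distinct elements $e(B)$. By Proposition \ref{p2}, these are the characteristic functions of the compact open invariant subsets of $X$. Proposition \ref{p1} gives the required isomorphism.

Finally, let $W'\in\mathcal B(\Gamma)$. By Lemma \ref{l2}, $e(W')v=v$ if and only if $v\in W'$, and $e(W')v=0$ if and only if $v\in W'^\perp$. So $e(W)$ has the stated properties. If $e(W')$ has them too, then $W\subseteq W'$ and $W^\perp\subseteq W'^\perp$, which forces $W=W'$.
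\end{proof}

The next formula plays the role of the diagonal embedding in \cite{AA}.

\begin{prop}\label{formula}
Let $\Gamma$ be row-finite, $\emptyset\neq W\in\mathcal B(\Gamma)$, $N=|T(W)|$ and $n\in P(W)$. For a path $p$ with $d(p)\le N\one$, let $E_p$ be the set of edges with source $r(p)$ whose color $i$ satisfies $d(p)_i<N$. Put $g_p=r(p)\prod_{f\in E_p}(r(p)-ff^*)$. Then
\[
z(W,n)=\sum_p\sum_q p\,g_p\,qq^*\,q(0,n^+)\,q(0,n^-)^*\,p^*.
\]
Here $p$ runs over the paths with $d(p)\le N\one$ such that some path from $r(p)$ to $W$ avoids $E_p$, and $q$ runs over the paths of degree $|n|$ with source $r(p)$. In particular, $e(W)=\sum_p pg_pp^*$.
\end{prop}

\begin{proof}
The element $pg_pp^*$ is the characteristic function of $Q_p=\{x\in X\mid x|_N=p\}$. These open sets partition $X$. By Lemma \ref{l2}(a), $Q_p$ meets $X(W)$ exactly for the paths $p$ in the sum. There are finitely many of them, since $s(p)\in T(W)$. By Lemma \ref{l5} such a $Q_p$ does not meet $X(W^\perp)$, so it lies in $X(W)$.

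Let $x=py\in Q_p$ for one of these $p$. By Lemma \ref{l4}, $y$ is a shift of a path of type $c$ in $X(W)$, where $c\Rightarrow W$. By (P2) and Lemma \ref{l6}, $\sigma^{n^+}y=\sigma^{n^-}y$. Also $d(y)\ge|n|$, so $y$ begins with exactly one of the paths $q$. The term indexed by $(p,q)$ is the characteristic function of the set of triples
\[
\bigl(py,\ n,\ p\,q(0,n^-)\,\sigma^{n^+}y\bigr),\qquad py\in Q_p,\quad y\in[q].
\]
Each of these triples equals $(py,n,py)$. So these sets partition $\Delta(X(W),n)$.
\end{proof}

\section{Center of the completion $C^*(\Gamma)$}

The identification (F3) extends to an isomorphism $C^*(\Gamma)\cong C^*_r(G)$ \cite{FMY,Y}. The inclusion $C_c(G)\subseteq C_0(G)$ extends to an injective linear contraction $z\mapsto\hat z$ from $C^*_r(G)$ to $C_0(G)$. This map turns multiplication by an element of $C_c(G)$ into convolution \cite[Proposition II.4.2]{Re}. The torus $\mathbb T^k$ acts on $C^*(\Gamma)$ by the gauge automorphisms $p\mapsto\omega^{d(p)}p$.

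\begin{lemma}\label{l8}
Let $z\in C^*(\Gamma)$ be central and homogeneous of degree $n$ for the gauge action. For each $\delta>0$ the function $\hat z$ takes only finitely many values of modulus greater than $\delta$.
\end{lemma}

\begin{proof}
The function $\hat z$ is supported in degree $n$. Since $z$ commutes with all $pp^*$ and the cylinders separate points, $\hat z$ is supported on triples $(x,n,x)$. The equation $p^*zp=z\,r(p)$ gives $\hat z(px,n,px)=\hat z(x,n,x)$.

Hence $U=\{x\mid (x,n,x)\in G,\ |\hat z(x,n,x)|>\delta\}$ is open, invariant and relatively compact. The function $\zeta(x)=\hat z(x,n,x)$ is continuous on $U$ and is unchanged by shifts. The set $H(U)$ is finite. Let $M_1,\dots,M_l$ be its minimal nonempty hereditary subsets. By Lemma \ref{l2}(b),(d), the set $\bigcup O(M_j)$ is dense in $U$.

If $U'$ is a nonempty open invariant subset of $O(M_j)$, then $H(U')$ meets $M_j$ by Lemma \ref{l2}(a). By minimality $H(U')\supseteq M_j$, so $U'=O(M_j)$. It follows that $\zeta$ is constant on each $O(M_j)$. By continuity it takes at most $l$ values on $U$.
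\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The center is invariant under the gauge action, so by Fej\'er's theorem it is the closed linear span of its homogeneous elements. Let $z$ be such an element, of degree $n$.

By Lemma \ref{l8}, each level set $\hat z^{-1}(\lambda)$ with $\lambda\ne0$ is compact and open. As in the proof of Theorem \ref{t2}, it is a finite union of sets $\Delta(X(B),n)$ with $n\in P(B)$. Thus $\hat z=\sum_B\lambda_Bz(B,n)$ pointwise, and for each $\delta>0$ only finitely many $|\lambda_B|$ exceed $\delta$. The elements $z(B,n)$ are unitaries in mutually orthogonal corners, so this series converges in norm. Its sum is $z$, because $z\mapsto\hat z$ is injective. This proves the first assertion.

For a block $B$, the representation $n\mapsto z(B,n)$ induces a surjection from $C^*(P(B))$ onto $e(B)Z(C^*(\Gamma))$. This surjection is $\mathbb T^k$-equivariant and is injective on the fixed point algebra $\mathbb C\cdot1$. Averaging over $\mathbb T^k$ is faithful, so the surjection is injective. It remains to note that $C^*(P(B))\cong C(\mathbb T^{\operatorname{rank}P(B)})$.
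\end{proof}

\section{Finite Graphs}

A finite $k$-graph is given by its edges and by the factorizations of its paths of degree $\varepsilon_i+\varepsilon_j$.

\begin{proof}[Proof of Theorem \ref{t4}(a)]
Let $c$ be a closed path, $v=s(c)$ and $I=\col(c)$. Call $p$ an \emph{$I$-path} if $\col(p)\subseteq I$. Both in the definition of $c\Rightarrow W$ and in (P2), it suffices to take for $F$ the set of all edges with colors outside $I$. A path $p$ avoids this set if and only if $p$ is an $I$-path and $r(p)$ emits only edges with colors in $I$.

Let $W_I$ be the set of vertices of $W$ that emit only such edges. Then $c\Rightarrow W$ if and only if there is an $I$-path from $v$ to $W_I$. This depends only on the pair $(v,I)$. Such a pair comes from a closed path if and only if, in the directed graph formed by the edges with colors in $I$, the strongly connected component of $v$ contains an edge of every color in $I$. So $\mathcal B(\Gamma)$ and the blocks can be computed, and (P1) can be tested.

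Factoring the two sides of \eqref{per} into edges, we see that it holds for $p$ if and only if it holds for all segments $q$ of $p$ of degree $|n|$ or $|n|+\varepsilon_i$, $1\le i\le k$. There are finitely many paths $q$ of these degrees. Such a $q$ is a segment of an $I$-path from $v$ to $W_I$ if and only if $q$ is an $I$-path and there are $I$-paths from $v$ to $s(q)$ and from $r(q)$ to $W_I$. So (P2) can be tested too. Theorem \ref{t2} and Proposition \ref{formula} finish the proof.
\end{proof}

Let $S$ be a finite set with $|S|\ge2$, and let $\tau$ denote the left shift on two-sided sequences, $(\tau y)_j=y_{j+1}$. A \emph{cellular automaton} of radius $\rho$ is a map $\phi:S^\Z\to S^\Z$ that commutes with $\tau$ and for which $(\phi y)_j$ depends only on $y_{j-\rho},\dots,y_{j+\rho}$. It is \emph{reversible} if it has an inverse that is a cellular automaton. The inverse can then be found by exhaustive search.

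Kari and Ollinger \cite{KO} proved that \emph{no algorithm decides, given a reversible cellular automaton $\phi$, whether $\phi^j=\id$ for some $j\ge1$.} We encode this problem in a $2$-graph. The first step below uses the decomposition of $\phi\times\phi^{-1}$ into conjugated swaps from \cite{AN}. Representations by layers of block permutations go back to Kari \cite{Ka}.

\begin{prop}\label{p4}
From a reversible cellular automaton $\phi$ one can effectively construct a finite $2$-graph with one vertex whose only block $V$ satisfies
\[
P(V)=\{(j,-j)\mid j\in\Z,\ \phi^{2j}=\id\}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a segmentwise permutation.} Let $\rho\ge1$ be a radius for both $\phi$ and $\phi^{-1}$, and put $h=6\rho$. On $Y=(S\times S)^\Z=S^\Z\times S^\Z$ consider $\Phi=\phi\times\id$ and $\psi=\phi\times\phi^{-1}$. For $K\subseteq\Z$, let $t_K$ interchange the two symbols in each cell $j\in K$, and let $\kappa_K=\Phi^{-1}t_K\Phi$. Since $\kappa_\Z(y,y')=(\phi^{-1}y',\phi y)$, we have $\psi=t_\Z\kappa_\Z$.

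Take $K=[3\rho,9\rho)+2h\Z$ and $\alpha=\kappa_K$. Then $\alpha$ is an involution that commutes with $\tau^{2h}$. Within the segment $[0,2h)=[0,12\rho)$ it changes only the cells in $[2\rho,10\rho)$. The new values there depend only on $t_K\Phi y$ on $[\rho,11\rho)$, hence only on $y$ on $[0,12\rho)$. So $\alpha$ acts by one and the same permutation on each segment $[2hl,2hl+2h)$, $l\in\Z$. The same is true of $\beta=\alpha t_\Z\alpha$.

The set $\Z$ is the disjoint union of $K$ and $K-h$, and $\kappa_{K-h}=\tau^h\alpha\tau^{-h}$. Therefore $\psi=t_\Z\,\alpha\,\tau^h\alpha\tau^{-h}$, and
\begin{equation}\label{g}
g:=\alpha\,\psi\tau^h\,\alpha=\beta\tau^h .
\end{equation}
Put $A=(S\times S)^h$. Grouping cells, we view $y\in Y$ as a sequence $(u_j)_{j\in\Z}$ in $A$. Then $\beta$ applies a permutation $\theta$ of $A\times A$ to each pair $(u_{2l},u_{2l+1})$. This permutation can be computed from $\phi$.

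\medskip

\emph{Step 2: the $2$-graph.} Let $\Gamma$ have one vertex, edges $e_u$ of color $1$ and edges $f_u$ of color $2$, for $u\in A$. Impose the relations
\[
f_ue_w=e_{u'}f_{w'},\qquad\text{where }(u',w')=\theta(u,w).
\]
Any bijection $\theta$ defines a $2$-graph in this way \cite[Section 6]{KP}. The edges of either color form a finite exhaustive set. So the boundary paths are the paths of degree $(\infty,\infty)$, and each is uniquely of the form $e_{u_0}f_{u_1}e_{u_2}f_{u_3}\cdots$.

Let $\xi:Y\to X$ send $(u_j)_{j\in\Z}$ to this path. The map $\xi$ is onto, and $\sigma^{(1,1)}\xi=\xi\tau^{2h}$. Deleting $e_{u_0}$ leaves $(f_{u_1}e_{u_2})(f_{u_3}e_{u_4})\cdots$. Rewriting each bracket by the relations gives $\sigma^{(1,0)}\xi=\xi\beta\tau^h=\xi g$.

The bijections $g$ and $\tau^{2h}$ commute. Hence $g_n=g^{n_1-n_2}\tau^{2hn_2}$ defines an action of $\Z^2$ on $Y$. From the two identities above and the invertibility of $g$ we get $\sigma^{(0,1)}\xi=\xi g_{(0,1)}$. Thus $\sigma^a\xi=\xi g_a$ for all $a\in\N^2$.

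\medskip

\emph{Step 3: the periods.} The only block is $V$, and $c\Rightarrow V$ holds exactly when $c$ has both colors. By Lemma \ref{l6}, $n\in P(V)$ if and only if $\sigma^{n^+}=\sigma^{n^-}$ on $X$, that is, $\xi g_{n^+}=\xi g_{n^-}$. The maps $\xi\tau^{2hl}$, $l\in\Z$, separate the points of $Y$, and $\tau^{2h}$ commutes with every $g_a$. So this condition is equivalent to $g_n=\id$.

By \eqref{g}, $g_n=\alpha\,\psi^{n_1-n_2}\tau^{h(n_1+n_2)}\alpha$. Hence $g_n=\id$ if and only if
\[
\phi^{n_1-n_2}=\tau^{-h(n_1+n_2)}=\phi^{n_2-n_1}\quad\text{on }S^\Z .
\]
These equations imply $\tau^{2h(n_1+n_2)}=\id$, so $n_1+n_2=0$ because $|S|\ge2$. They then reduce to $\phi^{2n_1}=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}(b)]
Let $\Gamma$ be the $2$-graph of Proposition \ref{p4}. Then $P(V)=0$ if and only if $\phi$ has infinite order. By Theorem \ref{t2}, this is also equivalent to $Z(L(\Gamma))=R\cdot1$.

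By Step 3, $P(V)=0$ says that $\sigma^a\ne\sigma^b$ on $X$ whenever $a\ne b$. For a $2$-graph with one vertex this is aperiodicity \cite[Lemma 3.2]{RS}. A row-finite $k$-graph in which every vertex emits edges of all colors has a simple $C^*$-algebra if and only if it is cofinal and aperiodic \cite[Theorem 3.1]{RS}. The same criterion holds for its Kumjian--Pask algebra over a field \cite[Theorem 6.1]{ACHR}. With one vertex, cofinality is automatic.

So an algorithm for any of the four properties would decide whether $\phi$ has finite order, contrary to \cite{KO}.
\end{proof}

\end{document}
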